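\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Stability of the Kerr--Newman mass inequalities]{Stability of the Kerr--Newman mass inequalities for axially symmetric initial data sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mass, angular momentum and charge inequality and the Kerr--Newman Penrose inequality are stable for axially symmetric, simply connected, maximal initial data sets with one black hole, possibly with corners. If the mass exceeds the bound by at most $\varepsilon$, then the metric is within $\tau$ of a Kerr--Newman metric outside a union of tori and balls of total coordinate area $C\varepsilon^2/\tau^4$, and the second fundamental form and electromagnetic field are close to those of Kerr--Newman in a weighted $L^2$ norm. The constant $C$ is absolute, so the estimate is uniform up to and including extremality. As a consequence, almost extremizing sequences converge to a Kerr--Newman slice in the pointed measured Gromov--Hausdorff topology after an excision.
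\end{abstract}

\maketitle

\section{Introduction}

The mass $m$ of an axially symmetric black hole is bounded below in terms of its angular momentum $\cJ$ and its charge $Q=\sqrt{Q_e^2+Q_b^2}$,
\begin{equation}\label{dain}
m^2\geq \frac{Q^2+\sqrt{Q^4+4\cJ^2}}{2}.
\end{equation}
For maximal vacuum data this is a theorem of Dain \cite{Dain}. It was extended by Chru\'sciel, Li and Weinstein \cite{CLW}, Costa \cite{Costa}, Schoen and Zhou \cite{SZ}, and Khuri and Weinstein \cite{KW}. Equality characterizes the extreme Kerr--Newman slice. If the horizon area $\cA$ is taken into account, cosmic censorship predicts the stronger bound
\begin{equation}\label{penrose}
m^2\geq \frac{\cA}{16\pi}+\frac{Q^2}{2}+\frac{\pi(Q^4+4\cJ^2)}{\cA}\qquad\text{when }\cA\geq 4\pi\sqrt{Q^4+4\cJ^2},
\end{equation}
which contains the Riemannian Penrose inequality \cite{Bray,HI} in axial symmetry. Khuri, Sokolowsky and Weinstein \cite{KSW} obtained a version of \eqref{penrose} with an additional horizon integral of unknown sign. A recent preprint of OpenAI \cite{OAI} proves \eqref{penrose} for electrovacuum exteriors with connected horizon, without maximality, and classifies the nondegenerate cases of equality.

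Once equality is understood, the next question is stability: must data which almost saturate \eqref{dain} or \eqref{penrose} be close to a Kerr--Newman slice? Without rotation and charge much is known. Lee and Sormani \cite{LS1,LS2} treated spherical symmetry, and showed that thin wells and long necks rule out uniform closeness. Bryden \cite{Bryden} proved Sobolev stability of the positive mass theorem in axial symmetry, away from the axis, under uniform asymptotics and further hypotheses on the metric. Dong and Song \cite{DS} and Dong \cite{Dong} proved that the three dimensional positive mass theorem and Penrose inequality are stable in the pointed measured Gromov--Hausdorff topology, after suitable regions are removed.

With rotation, the closest results known to us are the gap inequalities of \cite{SZ,KW,KSW}. They bound in $L^6$ the distance from a map $\Phi$, built from the length of the Killing field and the potentials, to a Kerr--Newman harmonic map. They do not estimate the metric of the orbit space, the connection of the circle bundle, or the second fundamental form, and in the nondegenerate case they contain the horizon integral mentioned above. To our knowledge, no stability theorem for the initial data themselves has been proved when $\cJ\neq0$.

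Our starting point is the work of Alaee and Yau \cite{AY}, who extended \eqref{dain} to data with corners in the sense of Miao \cite{Miao}. Their idea is to cross a corner with the potentials, which are continuous, instead of the tensors $k,E,B$, which are not. The jump of mean curvature then acts as a concentrated nonnegative energy density. In the case of equality they identify $\Phi$ by the gap inequality, and then recover the remaining metric coefficient from a Poisson equation on the orbit space.

In this paper we develop that argument into a proof of stability for both inequalities. The potentials allow us to double the data across the horizon. We then embed the Kerr--Newman orbit space conformally in the double, and show that $4(m-m_0)$, where $m_0$ is the Kerr--Newman mass, is the total mass of a nonnegative measure $\nu$. This measure contains the matter, the corners, the gap between the two maps, and a horizon term. The main new step is that the whole metric is controlled \emph{pointwise} by a potential of $\nu$, of the type introduced by Hedberg and Wolff \cite{HW}. A covering argument then gives the exceptional set.

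Two tools have clear precedents. The convexity in Lemma \ref{convex} is a pointwise refinement of that in \cite{SZ}. The choice of conformal embedding in Proposition \ref{chart} is a version of the conformal-cut lemma of \cite{OAI}; we give a self-contained proof of the form we need, by the extremal method of Beurling \cite{Beurling,BKRW}. The inequalities \eqref{dain} and \eqref{penrose} follow from our argument for maximal data, but we claim novelty only for their stability.

\section{Statement of main results}

We consider maximal initial data sets $(M,g,k,E,B)$ of Einstein--Maxwell theory. Thus $M$ is an oriented $3$-manifold, $\operatorname{tr}_gk=0$, and
\begin{equation}\label{constraints}
\begin{gathered}
16\pi\mu=R(g)-|k|^2-2|E|^2-2|B|^2,\qquad 8\pi J=\dv_g k+2E\times B,\\
\dv_gE=\dv_gB=0.
\end{gathered}
\end{equation}
The data are invariant under a $U(1)$ action with generator $\eta$, and we always assume $\mu\geq0$ and $J(\eta)=0$. For smooth data on a simply connected manifold, these conditions give invariant potentials $v,\chi,\psi$ with
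\begin{equation}\label{pot}
d\chi=\iota_\eta{\star}E,\qquad d\psi=\iota_\eta{\star}B,\qquad \omega:=dv+\chi\, d\psi-\psi\, d\chi=\iota_\eta{\star}k(\eta),
\end{equation}
see \cite{KW,AY}. Let $(\rho,z,\phi)$ be cylindrical coordinates on $\R^3$, let $r^2=\rho^2+z^2$, and let $\Pi=\{\zeta=z+i\rho:\rho>0\}$.

\begin{definition}\label{brill}
A Brill data set with corners is an initial data set on $M=\R^3\setminus\{0\}$, with $\eta=\partial_\phi$ and
\begin{equation}\label{metric}
g=e^{-2U+2\alpha}(d\rho^2+dz^2)+\rho^2e^{-2U}(d\phi+A)^2,\qquad A=A_\rho d\rho+A_zdz,
\end{equation}
which has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The functions $U,\alpha,A_\rho,A_z$ are locally Lipschitz on $\overline\Pi\setminus\{0\}$, and $\alpha=0$ on the axis.
\item The data are smooth up to each side of a closed, smooth, invariant surface $\Sigma$, which may be empty or disconnected. Equations \eqref{constraints} and \eqref{pot} hold off $\Sigma$, and the potentials are continuous on $M$. The mean curvatures of $\Sigma$ satisfy $H_-\geq H_+$, where the normal points from the $-$ side to the $+$ side.
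\item As $r\to\infty$ we have $U,\alpha=o_1(r^{-1/2})$, $A=o_1(r^{-3/2})$ and $k,E,B=o(r^{-3/2})$, and the ADM mass
\begin{equation}\label{mass}
m=\frac1{8\pi}\lim_{R\to\infty}\int_{r=R}\Big(\partial_r(2U-\alpha)+\frac\alpha r\Big)
\end{equation}
exists and is finite.
\item As $r\to0$ we have $re^{\alpha-2U}\to\infty$, and $e^{|U|}+e^{|\alpha|}+|k|+|E|+|B|\leq r^{-N}$ for some $N$.
\end{enumerate}
\end{definition}

This is the usual setting of \eqref{dain}; see \cite{Chrusciel} for the existence of the coordinates. Condition (iv) holds if the second end is asymptotically flat or asymptotically cylindrical.

The potentials are constant on each half-axis. They are determined up to the translations $(v,\chi,\psi)\mapsto(v+c_1-c_2\psi+c_3\chi,\chi+c_2,\psi+c_3)$, and we normalize them to have opposite values on the two half-axes,
\begin{equation}\label{axisvalues}
(v,\chi,\psi)=n_\pm=\pm(2\cJ,Q_e,Q_b)\qquad\text{on }\{\rho=0,\ \pm z>0\}.
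\end{equation}
Then $Q_e,Q_b$ are the charges, and $\cJ$ is the conserved angular momentum including its electromagnetic part. It equals the ADM angular momentum if the fields are asymptotically Coulomb; the distinction matters in general \cite{OAI2}.

A \emph{crossing curve} is a piecewise $C^1$ curve in $\overline\Pi\setminus\{0\}$ from the positive to the negative half-axis. It generates a surface which separates the two ends, and we let $\cA$ be the infimum of the areas of these surfaces.

\begin{definition}\label{exterior}
An exterior data set is a smooth, simply connected, axially symmetric, maximal initial data set which is the union of a compact set and one asymptotically flat end, with finite ADM mass and
\[
g-\delta=o_5(r^{-1/2}),\qquad \partial g\in L^2,\qquad k,E,B=o(r^{-3/2}).
\]
Its boundary is a connected minimal surface whose area does not exceed that of any surface enclosing it.
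\end{definition}

By Lemma \ref{double}, the double of an exterior data set is a Brill data set with corners, with the same $m,\cJ,Q_e,Q_b$ and with $\cA=|\partial M|$.

Let $(M_0,g_0,k_0,E_0,B_0)$ be the canonical slice of the exterior of a Kerr--Newman black hole with mass $m_0>0$, horizon area $\cA_0$, lapse $N_0$, and the same $\cJ,Q_e,Q_b$ as $M$. Put
\[
a=\cJ/m_0,\qquad \sigma=\sqrt{m_0^2-a^2-Q^2}.
\]
In Weyl coordinates, $M_0$ is $\R^3$ minus the rod $\{\rho=0,|z|\leq\sigma\}$. We call $M_0$ a \emph{reference slice} for $M$ if either $\sigma=0$ or $\cA_0\leq\cA$. For $\sigma=0$, $m_0^2$ is the right side of \eqref{dain}. For $\cA_0=\cA$, it is the right side of \eqref{penrose}.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $M$ be a Brill data set with corners, for instance the double of an exterior data set, and let $M_0$ be a reference slice. Then $m\geq m_0$, and there is an equivariant, locally bi-Lipschitz embedding $\Theta:M_0\to M$, whose image contains a neighborhood of $r=\infty$, such that the following holds. Suppose $m\leq m_0+\varepsilon$ with $\varepsilon>0$, and let $0<\tau\leq1$. Then there is a set $Z\subset\R^3$, obtained by rotating countably many open discs with centers $x_i\in\overline\Pi$ and radii $t_i$, such that:
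\begin{enumerate}[label=(\alph*)]
\item The set $Z$ is small, in that
\[
\sum_i t_i\big(\rho(x_i)+t_i\big)\leq \frac{C\varepsilon^2}{\tau^4},\qquad \operatorname{vol}_{\R^3}(Z)\leq \frac{C\varepsilon^3}{\tau^6}.
\]
\item On $M_0\setminus Z$ we have $|\Theta^*g-g_0|_{g_0}\leq\tau$.
\item With norms and volume taken in $g_0$,
\begin{multline*}
\int_{M_0\setminus Z}\big(|\Theta^*k-k_0|^2+|\Theta^*E-E_0|^2+|\Theta^*B-B_0|^2+\mu\circ\Theta\big)N_0\,dV\\
\leq C\varepsilon\log\Big(2+\frac{m_0}{\varepsilon}\Big).
\end{multline*}
\end{enumerate}
\end{theorem}

The sum in (a) is comparable to the total Euclidean area of the boundaries of the tori and balls which make up $Z$. Parts (a) and (b) imply
\[
\big\|\min\big(1,|\Theta^*g-g_0|_{g_0}\big)\big\|_{L^{6,\infty}(\R^3)}\leq C\sqrt{m-m_0}.
\]
No curvature bound, no uniform asymptotics and no separation from extremality is assumed. In particular, if an axially symmetric spacetime is foliated by maximal Brill data sets with constant $m,\cJ,Q_e,Q_b$, then the comparison with the extreme slice holds on every leaf with the same bounds.

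Our second result has the form used in \cite{DS,Dong}. For exterior data it takes place in the original manifold rather than in its double.

\begin{cor}\label{gh}
Let $M_j$ be Brill data sets with corners, or exterior data sets, whose angular momenta and charges converge to $\cJ,Q_e,Q_b$. Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item $m_j\to m_0$, where $M_0$ is the extreme Kerr--Newman slice with these parameters and $m_0>0$.
\item $\cA_j\geq4\pi\sqrt{Q_j^4+4\cJ_j^2}$, $\cA_j\to\cA_0>0$ and $m_j\to m_0$, where $M_0$ is the Kerr--Newman slice with these parameters and horizon area $\cA_0$.
\end{enumerate}
Then there are closed, connected, invariant sets $\Omega_j\subset M_j$, each containing a neighborhood of $r=\infty$, such that $\limsup|\partial\Omega_j|\leq\cA_0$. With their length metrics, volume measures and suitable base points, the $\Omega_j$ converge to the metric completion of $(M_0,g_0)$ in the pointed measured Gromov--Hausdorff topology.
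\end{cor}

We do not treat non-maximal data or several black holes, and we do not discuss whether the exponents in Theorem \ref{main} are optimal.

The paper is arranged as follows. In Section \ref{sec3} we reduce the data to the orbit space, deform the conformal coordinates across the corner, and represent the mass deficit by a measure. In Section \ref{sec4} we estimate the data by a potential of this measure and prove the main results.

\section{Conformal deformation of the orbit space across $\Sigma$}\label{sec3}

From now on $\nabla,\Delta,\dv$ and unmarked integrals refer to the Euclidean metric of $\Pi$. The letters $C,c$ denote positive absolute constants. Constants implied by $O(\cdot)$ and $o(\cdot)$ may depend on the data.

\subsection{Potentials}
Set $u=U-\log\rho=-\log|\eta|$ and $\Gamma=\alpha-2U+\log\rho$, so that
\begin{equation}\label{metric2}
g=e^{2\Gamma+2u}|d\zeta|^2+e^{-2u}(d\phi+A)^2.
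\end{equation}
The surface generated by a curve in $\Pi$ has area $2\pi\int e^\Gamma|d\zeta|$. The map $\Phi=(u,v,\chi,\psi)$ takes values in the complex hyperbolic plane $\mathbb H^2_{\mathbb C}$, with metric
\[
du^2+|\Xi|^2,\qquad \Xi=(e^{2u}\omega,\ e^ud\chi,\ e^ud\psi),
\]
and curvature in $[-4,-1]$. We write $\Xi$ also for its pullback by $\Phi$.

Let $e_1,e_2,e_3$ be the orthonormal frame dual to the coframe in \eqref{metric2}, with $e_3=\eta/|\eta|$. By \eqref{pot}, the components $k(e_3,e_i)$, $E(e_i)$, $B(e_i)$, for $i=1,2$, are those of $e^{-\Gamma-u}\Xi$ up to order and sign. Let $\hat k,\hat E,\hat B$ be the remaining parts of $k,E,B$. Brill's formula for the scalar curvature \cite[(2.1)]{KSW} reads
\[
-\Delta\Gamma=|\nabla u|^2+\tfrac12e^{2\Gamma+2u}R(g)+\tfrac14e^{-2\Gamma-4u}|dA|^2.
\]
The mean curvature of an invariant surface is $e^{-\Gamma-u}(\partial_n\Gamma+\varkappa)$, where $n$ and $\varkappa$ are the Euclidean normal and curvature of its profile. Hence, as measures on $\Pi$,
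\begin{equation}\label{reduced}
-\Delta\Gamma=|\nabla\Phi|^2+S,
\end{equation}
where
\begin{equation}\label{S}
\begin{split}
S={}&e^{2\Gamma+2u}\big(8\pi\mu+\tfrac12|\hat k|^2+|\hat E|^2+|\hat B|^2\big)+\tfrac14e^{-2\Gamma-4u}|dA|^2\\
&+e^{\Gamma+u}(H_--H_+)\,|d\zeta|\big|_\Sigma\ \geq\ 0.
\end{split}
\end{equation}
The last term is the limit of the concentrating energy densities in \cite{AY}. Since it has the right sign, we can keep the corner instead of smoothing it. In particular $\Gamma$ is superharmonic. Equations \eqref{metric2}--\eqref{S} keep their form under a conformal map $F$, if $(\Gamma,\Phi,A)$ is replaced by
\begin{equation}\label{pull}
(\Gamma\circ F+\log|F'|,\ \Phi\circ F,\ F^*A).
\end{equation}

\begin{lemma}\label{double}
The double of an exterior data set is a Brill data set with corners, and $\cA=|\partial M|$.
\end{lemma}

\begin{proof}
By Chru\'sciel and Nguyen \cite[Theorem 2.2 and (3.2)]{CN}, we may take $M=\{r\geq b\}$, with $g$ of the form \eqref{metric}, smooth coefficients, $\alpha=0$ on the axis, and the decay and mass formula of Definition \ref{brill}(iii). After changing $\phi$ by a smooth invariant function supported near the boundary, we have $A(\partial_r)=0$ on $r=b$.

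Let $\iota$ be the inversion in $r=b$. On $0<r\leq b$ take the data $(\iota^*g,-\iota^*k,-\iota^*E,-\iota^*B)$. Since $\iota$ reverses orientation, their potentials are $v\circ\iota$, $\chi\circ\iota$, $\psi\circ\iota$. Their metric coefficients are $U\circ\iota+2\log(r/b)$, $\alpha\circ\iota$ and $\iota^*A$. All of these match continuously on $r=b$, where $H_-=H_+=0$. Condition (iv) follows from (iii).

Folding a crossing curve into $r\geq b$ preserves $\int e^\Gamma|d\zeta|$. The folded curve can be shortened to a simple one and then approximated by profiles of smooth spheres enclosing $\partial M$. Thus $\cA=|\partial M|$.
\end{proof}

Next we compare two maps $\Phi,\Phi_0:\Pi\to\mathbb H^2_{\mathbb C}$, with $\Phi$ locally Lipschitz and $\Phi_0$ smooth. Put
\[
V=\exp_{\Phi_0}^{-1}\Phi,\qquad d=|V|,\qquad q=|\nabla\Phi|^2-|\nabla\Phi_0|^2-2\langle\nabla\Phi_0,\nabla V\rangle .
\]

\begin{lemma}\label{convex}
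Almost everywhere, $q\geq|\nabla d|^2$. Moreover, where $d\leq1$,
\begin{equation}\label{Xi}
|\Xi-\Xi_0|^2\leq C\big(q+d^2|\Xi_0|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma(t)=\exp_{\Phi_0}(tV)$. Differentiating in $\rho$ or $z$ gives a Jacobi field along $\gamma$, with initial value $\partial\Phi_0$, initial derivative $\nabla_\partial V$ and final value $\partial\Phi$. In a suitable parallel frame its components solve $j''=\lambda^2j$, where $\lambda=0$ in the direction of $V$ and $\lambda\in\{d,2d\}$ otherwise. The function $q$ is the sum of the numbers
\[
q_j=j(1)^2-j(0)^2-2j(0)j'(0).
\]
If $\lambda=0$, then $q_j=(j(1)-j(0))^2$, and for the component along $V$ this is $(\partial d)^2$. If $\lambda>0$ and $j=c_+e^{\lambda t}+c_-e^{-\lambda t}$, then
\[
q_j=c_+^2(e^{2\lambda}-1-2\lambda)+c_-^2(e^{-2\lambda}-1+2\lambda)\geq c_+^2(e^\lambda-1)^2+c_-^2(1-e^{-\lambda})^2 .
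\]
The right side is at least $\frac12(j(1)-j(0))^2$, and at least $\frac12(1-e^{-\lambda})^2j(0)^2$. This proves $q\geq|\nabla d|^2$. If $\mathsf P$ is parallel transport along $\gamma$, it also proves
\begin{equation}\label{wedge}
|\nabla\Phi-\mathsf P\nabla\Phi_0|^2+|V\wedge\nabla\Phi_0|^2\leq Cq\qquad\text{where }d\leq1.
\end{equation}

The orthonormal coframe $(du,\Xi)$ has constant connection coefficients, and it is parallel in the direction $\partial_u$. Its connection forms are therefore bounded by $C|\Xi(\gamma')|$ along $\gamma$. For $d\leq1$, the geodesic equation and Gronwall's lemma give $|\Xi(\gamma')|\leq C|\Xi(V)|$. So the coframe rotates by at most $C|\Xi(V)|$ along $\gamma$, and
\[
|\Xi-\Xi_0|\leq|\nabla\Phi-\mathsf P\nabla\Phi_0|+C|\Xi(V)|\,|\nabla\Phi_0|.
\]
The mixed components of $V\wedge\nabla\Phi_0$ give $|\Xi(V)||\nabla u_0|\leq C|V\wedge\nabla\Phi_0|+d|\Xi_0|$. Now \eqref{Xi} follows from \eqref{wedge}.
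\end{proof}

\subsection{Kerr--Newman data}
Let $\bar r=m_0+s$, with $s>\sigma$, be the Boyer--Lindquist radius, and put
\[
W=\bar r^2+a^2\cos^2\theta,\qquad P=(\bar r^2+a^2)^2-a^2(s^2-\sigma^2)\sin^2\theta .
\]
The reference metric is
\[
g_0=W\Big(\frac{ds^2}{s^2-\sigma^2}+d\theta^2\Big)+\frac PW\sin^2\theta\,d\phi^2 ,
\]
and its Weyl coordinates are $\rho=\sqrt{s^2-\sigma^2}\sin\theta$ and $z=s\cos\theta$. The Euclidean distances to the points $\zeta=\pm\sigma$ are $r_\pm=s\mp\sigma\cos\theta$, and
\begin{equation}\label{hat0}
e^{2\Gamma_0}=\frac{P\sin^2\theta}{r_+r_-},\qquad e^{2\Gamma_0}|d\zeta|^2=P\sin^2\theta\Big(\frac{ds^2}{s^2-\sigma^2}+d\theta^2\Big).
\end{equation}
We use the following standard facts, see \cite{KSW}. The lapse is $N_0=\rho e^{u_0}$. We have $A_0=0$ and $S_0=0$, and $\Phi_0$ solves the harmonic map equation $\dv(\rho\nabla\Phi_0)=0$. At infinity $U_0,\alpha_0=O_1(r^{-1})$, and \eqref{mass} gives $m_0$. Finally, the explicit formulas give $|k_0|+|E_0|+|B_0|\leq Cm_0\bar r^{-2}$.

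Since $|a|\leq m_0\leq\bar r$ and $s\leq\bar r$, we have
\begin{equation}\label{P}
\bar r^2\leq W\leq2\bar r^2,\quad \bar r^4\leq P\leq4\bar r^4,\quad \partial_sP\geq4\bar r^3,\quad P|_{s=\sigma}=\Big(\frac{\cA_0}{4\pi}\Big)^2.
\end{equation}
If $\sigma>0$, it follows that $e^{\Gamma_0}$ extends continuously to the open rod $(-\sigma,\sigma)$, with the constant value $1/\kappa$, where $\kappa=4\pi\sigma/\cA_0$.

\begin{lemma}\label{KN}
Let $\varrho=e^{-\Gamma_0-2u_0}$.
\begin{enumerate}[label=(\alph*)]
\item Up to absolute constants, $\varrho$ is comparable to the distance from the set $\{\rho=0,|z|\geq\sigma\}$. Moreover $|\nabla\Phi_0|\leq C/\varrho\leq C/\rho$.
\item For measurable $X\subset\R^3$ we have $\int_X|\Xi_0|^2\,d^3x\leq C\min\big(m_0,\operatorname{vol}(X)^{1/3}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have
\[
\varrho^2=PW^{-2}r_+r_-\sin^2\theta=PW^{-2}(\rho^2+\sigma^2\sin^4\theta),
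\]
so $\varrho$ is comparable to $\rho+\sigma\sin^2\theta$. The distance in question is comparable to $\rho+(\sigma-|z|)_+$, and $(\sigma-|z|)_+\leq\sigma\sin^2\theta$. Conversely, if $s-\sigma\leq\frac14\sigma\sin^2\theta$, then $\sigma-|z|\geq\frac14\sigma\sin^2\theta$. In the opposite case $\rho\geq\sigma\sin^2\theta/\sqrt2$.

With $\partial_t=\sqrt{s^2-\sigma^2}\,\partial_s$, the coordinates $(t,\theta)$ are conformal. Thus \eqref{reduced} and \eqref{hat0} give
\[
r_+r_-|\nabla\Phi_0|^2=\sin^{-2}\theta-\tfrac12(\partial_t^2+\partial_\theta^2)\log P\leq C\sin^{-2}\theta ,
\]
because the first two derivatives of $P$ in $(t,\theta)$ are bounded by $C\bar r^4$.

(b) Since $e^{2\Gamma_0+2u_0}=W/(r_+r_-)$, we have $|\Xi_0|^2\leq Cm_0^2\bar r^{-2}(r_+^{-2}+r_-^{-2})$. Now use $\bar r\geq\max(m_0,r_\pm/2)$ and $\int_Xr_\pm^{-2}\,d^3x\leq C\operatorname{vol}(X)^{1/3}$.
\end{proof}

\subsection{Conformal deformation}
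The Weyl coordinates of the horizon of $M$ need not have the rod length of $M_0$, and their horizon term has no sign. We therefore choose a different cut of the orbit space, which may cross the corner.

A \emph{chart of size $b>0$} is a univalent holomorphic map $F:\mathbb C\setminus[-b,b]\to\mathbb C\setminus\{0\}$ with $F(\bar\zeta)=\overline{F(\zeta)}$ and $F(\zeta)=\zeta+O(1)$ at infinity. It maps $\Pi$ into $\Pi$, and it maps $(b,\infty)$ and $(-\infty,-b)$ into the positive and negative half-axes. The minimum principle gives $\operatorname{Im}F\geq\rho$ on $\Pi$. For the classical facts on conformal maps used below, see \cite{Pom}.

\begin{prop}\label{chart}
Let $\Lambda=\rho h$, where $h$ is positive and continuous on $\overline\Pi\setminus\{0\}$ and $rh\to\infty$ as $r\to0$. Suppose that $\log\Lambda$ is superharmonic in $\Pi$, and that $\int\Lambda|d\zeta|\geq2\sigma>0$ on every crossing curve. Then there is a chart $F$ of size $\sigma$, omitting a neighborhood of $0$, such that $\Lambda_F=(\Lambda\circ F)|F'|$ satisfies
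\[
\liminf_{\zeta\to z}\Lambda_F(\zeta)\geq1\qquad\text{for every }z\in(-\sigma,\sigma).
\]
\end{prop}

\begin{proof}
Call a chart of size $b$ \emph{admissible} if this lower bound holds on $(-b,b)$. The inverse of the Joukowski map $\xi\mapsto\xi+b_0^2/(4\xi)$ on $|\xi|>b_0/2$ has $\Lambda_F=\frac14b_0\,h\circ F$ on $(-b_0,b_0)$. It is admissible for a small $b_0<\sigma$, which we fix. Let $\mathcal F$ be the family of admissible charts of size $b\in[b_0,\sigma]$ which omit the disc $\{r<b_0/2\}$.

\smallskip
\emph{Step 1: $\mathcal F$ has an element of largest size.} After composition with Joukowski maps, the charts are normalized univalent functions outside a disc which omit $0$. They therefore form a normal family, uniformly bounded on bounded sets, and limits of charts are charts. On a bounded set, $h\circ F$ lies between two positive constants independent of $F\in\mathcal F$. Apply Harnack's inequality to $\operatorname{Im}F$ and Koebe's distortion theorem to $F'$. We get, uniformly in $F$ and for $\zeta,\zeta'$ in a bounded subset of $\Pi$,
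\begin{equation}\label{harnack}
|\log\Lambda_F(\zeta)-\log\Lambda_F(\zeta')|=O\big(1+\dist_{\mathrm{hyp}}(\zeta,\zeta')\big).
\end{equation}
In particular $\log\Lambda_F\geq-C_1(1+\log_+(1/\rho))$ there, with $C_1$ independent of $F$.

Let $F_n\in\mathcal F$ have sizes $b_n\to b$, let $F_n\to F$, and let $z\in(-b,b)$. Take a small half-disc centered at $z$. Let $H$ be the harmonic function on it with boundary values $0$ on the diameter and $C_1(1+\log_+(1/\rho))$ on the semicircle; these values are integrable. The functions $\log\Lambda_{F_n}$ are superharmonic, so $\log\Lambda_{F_n}\geq-H$ for large $n$. Hence $\log\Lambda_F\geq-H$, and $H\to0$ at $z$. Thus $F\in\mathcal F$.

Let $F\in\mathcal F$ have the largest size $b$. We suppose that $b<\sigma$ and derive a contradiction.

\smallskip
\emph{Step 2: the boundary values of $\Lambda_F$ are at most $1$.} Put $T=(\zeta-1)/(\zeta+1)$. For $1<p\leq2$, let $L_p$ be the closed circular segment $\{\arg T\geq\pi/p\}$ over the chord $[-1,1]$. The formula $(G-p)/(G+p)=T^p$ defines a conformal map $G:\Pi\setminus L_p\to\Pi$ with $G(\zeta)=\zeta+O(1)$ and
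\[
G'=p^2T^{p-1}(1-T)^2(1-T^p)^{-2}.
\]
Write $|T|=e^y$. Then
\[
|G'|=p^2\frac{\sinh^2(y/2)}{\sinh^2(py/2)}\leq1\ \text{ on }\R\setminus[-1,1],\qquad
|G'|\leq p^2\frac{\cosh^2(y/2)}{\cosh^2(py/2)}\leq p^2\ \text{ on the arc}.
\]
Moreover $G'\to0$ at $\pm1$. Choose a compact subarc $\gamma_p\subset\Pi$ such that $|G'|\leq\frac12$ on the rest of the arc.

Fix a compact interval $I\subset(-b,b)$ and let $z\in I$. For small $t>0$, rescale and translate $G$ so that it removes $z+tL_p$ and takes $\pm b$ to $\pm\tilde b$ for some $\tilde b$. After reflection, $\tilde F=F\circ G^{-1}$ is a chart of size $\tilde b$, with $\Lambda_{\tilde F}\circ G=\Lambda_F/|G'|$. Strict monotonicity of logarithmic capacity gives $\tilde b>b$, and $\tilde b=b+O(t)\leq\sigma$ for small $t$.

Also $\Lambda_F\geq\frac12$ near $I$. So if $\Lambda_F\geq p^2$ on $z+t\gamma_p$, then $\tilde F\in\mathcal F$, which is impossible. There is therefore $t_0=t_0(I,p)>0$ with
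\begin{equation}\label{nobump}
\min_{z+t\gamma_p}\Lambda_F<p^2\qquad\text{for }z\in I,\ 0<t<t_0 .
\end{equation}
Taking $p=2$ and using \eqref{harnack}, we see that $\Lambda_F(z+it)$ is bounded for $z\in I$ and small $t$.

The holomorphic functions $F$ and $1/F'$ are bounded near $I$. By the theorems of Fatou and Riesz, they have nontangential limits almost everywhere on $I$, and the limits of $1/F'$ are almost everywhere nonzero. Hence $\Lambda_F$ has nontangential limits almost everywhere. Letting $p\to1$ in \eqref{nobump} shows that they are at most $1$. By bounded convergence,
\begin{equation}\label{short}
\limsup_{t\to0}\int_I\Lambda_F(z+it)\,dz\leq|I|\leq2b .
\end{equation}

\emph{Step 3: a short crossing curve.} The image under $F$ of a bounded set has finite area. By the length--area inequality, there are small semicircles in $\Pi$ about $b$ and $-b$ whose images have arbitrarily small Euclidean length, and hence arbitrarily small $\Lambda$-length. Follow the first semicircle from its endpoint in $(b,\infty)$ until it descends to height $t$. Then follow the line $\rho=t$ to the second semicircle, and follow that to $(-\infty,-b)$. The image of this path is a crossing curve. By \eqref{short}, its $\Lambda$-length can be made less than $2\sigma$. This contradiction shows that $b=\sigma$.
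\end{proof}

\subsection{The mass deficit as a measure}
If $\sigma=0$, let $F$ be the identity. If $\sigma>0$, apply Proposition \ref{chart} to $\Lambda=\kappa e^\Gamma$. Its hypotheses follow from Definition \ref{brill}(iv), from \eqref{reduced}, and from $\kappa\cA/2\pi\geq\kappa\cA_0/2\pi=2\sigma$.

From now on $(\Gamma,\Phi,A)$ denotes the pullback \eqref{pull}, and $U=u+\log\rho$ and $\alpha=\Gamma+2u+\log\rho$ are defined from it. We compare $\Phi$ with the Kerr--Newman map $\Phi_0$ as in Lemma \ref{convex}, and put
\[
w=\Gamma-\Gamma_0,\qquad Y=\rho\langle\nabla\Phi_0,V\rangle .
\]
By Lemma \ref{KN}, $|Y|\leq Cd$. The harmonic map equation gives $\dv Y=\rho\langle\nabla\Phi_0,\nabla V\rangle$. Hence \eqref{reduced} becomes
\begin{equation}\label{weq}
-\Delta w=q+S+\frac2\rho\dv Y\qquad\text{in }\Pi .
\end{equation}

\begin{lemma}\label{boundary}
The quantities $w,d,Y$ have the following behavior.
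\begin{enumerate}[label=(\alph*)]
\item On bounded subsets of $\Pi$, $|w|+d=O(1+\log_+(1/\rho))$.
\item On the open rod, locally uniformly, $\liminf w\geq0$ and $Y\to0$.
\item On $\{\rho=0,|z|>\sigma\}$, the functions $w,d,Y_\rho$ extend continuously, and $w=2Y_\rho$.
\item At infinity, $w,d=o(r^{-1/2})$ and $Y=-(U-U_0)\partial_\rho+o(r^{-1})$. Moreover \eqref{mass} remains valid in the averaged form \eqref{avmass} below.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\sigma>0$. The image of a bounded set lies in a compact subset of $\overline\Pi\setminus\{0\}$, on which the original $U,\alpha$ and potentials are bounded. We also have $\operatorname{Im}F\geq\rho$, and $|\log|F'||=O(1+\log_+(1/\rho))$ by the distortion theorem. This bounds $\Gamma$ and the distance from $\Phi$ to a fixed point.

For $\sigma=0$, Definition \ref{brill}(iv) and \eqref{pot} bound the potentials by a power of $1/r$. The distance between $(0,0)$ and $(0,n)$ in $\mathbb H^2_{\mathbb C}$ is $O(\log(2+|n|))$, so the same bounds hold. For the reference slice use \eqref{hat0} and $|\nabla\Phi_0|\leq C/\rho$.

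(b) The first statement is Proposition \ref{chart}, since $e^{\Gamma_0}=1/\kappa$ on the rod. The second follows from (a), since $|\nabla\Phi_0|$ is locally bounded there.

(c) The map $F$ is holomorphic across this part of the axis, and $\operatorname{Im}F/\rho\to F'>0$. Thus $U$ and $\alpha$ are continuous there, and $\alpha=0$. Hence $w=-2(U-U_0)$ on the axis.

Join $x$ to the axis by a horizontal segment, and follow the potentials along it with $u$ frozen at $u(x)$. On the segment $|\eta|=O(|\eta|(x))$, so
\begin{equation}\label{horo}
\dist\big(\Phi(x),(u(x),n_\pm)\big)=O\big(\rho(x)\sup|\Xi|\big),
\end{equation}
where the supremum is over the segment. The form $\Xi$ is locally bounded, because $k,E,B$ are. The same estimate holds for $\Phi_0$, with the same $n_\pm$. The points $(u,n_\pm)$ and $(u_0,n_\pm)$ lie on a geodesic tangent to $\partial_u$. By homogeneity of the target, $d\to|U-U_0|$ and $du(V)\to U-U_0$. Finally,
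\begin{equation}\label{Y}
Y=(-\partial_\rho+\rho\nabla U_0)\,du(V)+\rho\,\Xi_0\cdot\Xi(V),
\end{equation}
so $Y_\rho\to-(U-U_0)$.

(d) At infinity $F(\zeta)=\zeta+\text{const}+O(1/\zeta)$, with real Laurent coefficients. The pullback therefore changes $U$ and $\alpha$ by $o(r^{-3/2})$. Estimate \eqref{horo} also holds along the circular arc from $x$ to the nearer half-axis, and gives $d=o(r^{-1/2})$. The function $u$ has bounded Hessian on $\mathbb H^2_{\mathbb C}$, so $du(V)=U-U_0+O(d^2)$. Now \eqref{Y} gives the expansion of $Y$.

Let $\xi_R=\xi_1(r/R)$, where $\xi_1$ is a smooth nonincreasing function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Average \eqref{mass} against $-\xi_R'(r)\,dr$ and integrate by parts. Since $\Delta(\rho\xi_R)=\rho(\xi_R''+3\xi_R'/r)$, the result is
\begin{equation}\label{avmass}
4m=\lim_{R\to\infty}\int_\Pi\big((2U-\alpha)\Delta(\rho\xi_R)-2U\partial_\rho\xi_R\big).
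\end{equation}
This limit is unaffected by changes of order $o(r^{-1})$ in $U$ and $\alpha$.
\end{proof}

Dividing the Dirichlet Green function of $\Pi$ by $\rho(y)$ gives the kernel
\[
K(x,y)=\frac1{4\pi\rho(y)}\log\Big(1+\frac{4\rho(x)\rho(y)}{|x-y|^2}\Big),
\]
which is smooth up to $\rho(y)=0$.

\begin{prop}\label{measure}
There is a nonnegative measure $\nu$ on $\overline\Pi$ such that
\begin{equation}\label{nu}
\nu(\overline\Pi)=4(m-m_0),\qquad \nu\geq\rho(q+S)\ \text{ on }\Pi,
\end{equation}
and, for every $x\in\Pi$,
\begin{equation}\label{rep}
w(x)=\int K(x,y)\,d\nu(y)-2\int_\Pi Y(y)\cdot\nabla_yK(x,y)\,dy .
\end{equation}
\end{prop}

\begin{proof}
For $\xi\in C_c^\infty(\R^2)$ define
\[
\mathcal L(\xi)=-\int_\Pi w\,\Delta(\rho\xi)+2\int_\Pi Y\cdot\nabla\xi .
\]
The integrals converge by Lemma \ref{boundary}(a). Let $\xi\geq0$, and assume first that $\xi$ vanishes near $\pm\sigma$. Testing \eqref{weq} with $(\rho-t)_+\xi$ gives
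\begin{multline*}
\int(\rho-t)_+\xi\,(q+S)+\Big[\int_{\rho=t}w\xi\,dz-2\int_{\rho>t}Y_\rho\,\xi\,\frac t{\rho^2}\Big]\\
=-\int_{\rho>t}w\,\Delta\big((\rho-t)\xi\big)+2\int_{\rho>t}\Big(1-\frac t\rho\Big)Y\cdot\nabla\xi .
\end{multline*}
As $t\to0$, the right side tends to $\mathcal L(\xi)$. The probability measures $t\rho^{-2}d\rho$ on $(t,\infty)$ concentrate at $0$. By Lemma \ref{boundary}(b) and (c), the bracket has nonnegative lower limit. Hence
\begin{equation}\label{Lpos}
\mathcal L(\xi)\geq\int_\Pi\rho\,\xi\,(q+S)\geq0 .
\end{equation}
Now let $c_t$ be a standard cutoff supported within distance $t$ of $\pm\sigma$. Lemma \ref{boundary}(a) gives $\mathcal L(c_t\xi)=O(t\log(1/t))$. So \eqref{Lpos} holds for all $\xi\geq0$, and $\mathcal L$ is a measure $\nu$ on $\overline\Pi$ with $\nu\geq\rho(q+S)$.

Since $w=(\alpha-2U)-(\alpha_0-2U_0)$, Lemma \ref{boundary}(d) and \eqref{avmass} give $\mathcal L(\xi_R)\to4(m-m_0)$. This proves \eqref{nu}.

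Let $\varphi\in C_c^\infty(\Pi)$ be a radial mollifier centered at $x$, and put $\xi(y)=\int\varphi(x')K(x',y)\,dx'$. Then $\xi$ is smooth on $\overline\Pi$, $-\Delta(\rho\xi)=\varphi$, and $\xi=O_1(r^{-2})$. Applying $\mathcal L$ to $\xi\xi_R$ and letting $R\to\infty$ gives
\[
\int\xi\,d\nu=\int w\varphi+2\int Y\cdot\nabla\xi .
\]
As $\varphi$ concentrates at $x$, the function $\xi$ increases to $K(x,\cdot)$, and its gradient converges in $L^1$. This proves \eqref{rep}.
\end{proof}

\section{Proof of main results}\label{sec4}

For $x\in\Pi$, let $D_t(x)$ be the part in $\overline\Pi$ of the open disc with center $x$ and radius $t$. Define
\[
\beta(x,t)=\frac{\nu(D_t(x))}{\rho(x)+t},\qquad \cW_t(x)=\sum_{j\in\mathbb Z,\ 2^j\geq t}\beta(x,2^j)^{1/2},\qquad \cW=\cW_0 .
\]
Note that $\beta(x,t)\leq2\beta(x,t')$ for $t\leq t'\leq2t$, and that $\sum_j\beta(x,2^j)\leq\cW(x)^2$.

\begin{lemma}\label{dw}
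For $x\in\Pi$ and $t>0$,
\begin{equation}\label{dav}
\Big(\fint_{D_t(x)}d^{5/2}\Big)^{2/5}\leq C\cW_t(x),\qquad d(x)\leq C\cW(x),
\end{equation}
and
\begin{equation}\label{west}
-C\cW_{\rho(x)/2}(x)\leq w(x)\leq C\cW_{\rho(x)/2}(x)+C\sum_j\beta(x,2^j).
\end{equation}
In particular, $w\geq-C\sqrt{(m-m_0)/\rho}$ everywhere in $\Pi$.
\end{lemma}

\begin{proof}
By Lemma \ref{convex} and \eqref{nu}, $\rho|\nabla d|^2\leq\nu$. Together with Lemma \ref{boundary}(a), this shows that $d\in H^1_{loc}(\R^3)$, since the axis has codimension two. Let $\bar d_t$ be the Lebesgue mean of $d$ over $D_t(x)$. We claim that
\begin{equation}\label{poinc}
\Big(\fint_{D_t(x)}|d-\bar d_t|^{5/2}\Big)^{2/5}\leq C\beta(x,5t)^{1/2}.
\end{equation}
For $t\leq\rho(x)/2$ this is the planar Sobolev--Poincar\'e inequality. For $t>\rho(x)/2$, there is a half-disc $D$ of radius $3t$, centered on the axis, with $D_t(x)\subset D\subset D_{5t}(x)$. The Sobolev--Poincar\'e inequality on the corresponding ball in $\R^3$ gives a constant $\bar d$ with
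\[
\Big(t^{-3}\int_D|d-\bar d|^6\rho\Big)^{1/6}\leq C\big(\nu(D)/t\big)^{1/2}.
\]
H\"older's inequality and the integrability of $\rho^{-5/7}$ then give \eqref{poinc}.

It follows that $|\bar d_t-\bar d_{2t}|\leq C\beta(x,10t)^{1/2}$. We have $\bar d_t\to0$ as $t\to\infty$, and $\bar d_t\to d(x)$ as $t\to0$. Summing over dyadic scales proves \eqref{dav}.

Write $t=|x-y|$. The formula for $K$ gives
\begin{align*}
K&\leq\frac C{\rho(x)}\log\frac{\rho(x)}t, & |\nabla_yK|&\leq\frac C{\rho(x)t} &&\text{if }t\leq\rho(x)/2,\\
K&\leq\frac{C\rho(x)}{t^2}, & |\nabla_yK|&\leq\frac{C\rho(x)}{t^3} &&\text{if }t\geq\rho(x)/2 .
\end{align*}
For the second line, write $K=\pi^{-1}\rho(x)t^{-2}\ell(4\rho(x)\rho(y)/t^2)$, where $\ell(\lambda)=\lambda^{-1}\log(1+\lambda)$ is bounded and has bounded derivative.

These bounds imply $K\leq C\sum_{2^j>t}(\rho(x)+2^j)^{-1}$, and hence
\[
0\leq\int K\,d\nu\leq C\sum_j\beta(x,2^j).
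\]
In the second integral of \eqref{rep} use $|Y|\leq Cd$. On $D_{\rho(x)/2}(x)$ apply H\"older's inequality with exponents $5/2$ and $5/3$, and outside this disc sum over dyadic annuli. By \eqref{dav}, the integral is at most $C\cW_{\rho(x)/2}(x)$ in absolute value. This proves \eqref{west}. The last assertion follows from $\beta(x,t)\leq4(m-m_0)/t$.
\end{proof}

It remains to control the connection $A$. Its curvature is weighted in $\nu$ by a factor which may be very small near the axis. We therefore use a gauge which only involves the curvature in a cone pointing away from the axis.

Let $\mathcal C$ be the arc of unit vectors making an angle of at most $\pi/4$ with $\partial_\rho$. Define
\[
f(x)=-\fint_{\mathcal C}\int_0^\infty A_{x+t\mathbf e}(\mathbf e)\,dt\,d\mathbf e,\qquad A'=A-df .
\]
By the decay of $A$, the function $f$ is locally Lipschitz on $\overline\Pi\setminus[-\sigma,\sigma]$. Differentiating under the integral gives
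\begin{equation}\label{Aprime}
A'_x=\fint_{\mathcal C}\int_0^\infty dA_{x+t\mathbf e}(\,\cdot\,,\mathbf e)\,dt\,d\mathbf e,\qquad |A'(x)|\leq C\int_{x+\R_+\mathcal C}\frac{|dA(y)|}{|x-y|}\,dy .
\end{equation}
In particular $A'$ is continuous, and $A'=o(r^{-3/2})$. We now define
\[
\Theta(\zeta,\phi)=\big(F(\zeta),\phi-f(\zeta)\big),\qquad \cE=d+|w|+\varrho|A'| .
\]
The map $\Theta$ is an equivariant, locally bi-Lipschitz embedding whose image contains a neighborhood of infinity, and
\[
\Theta^*g=e^{2\Gamma+2u}|d\zeta|^2+e^{-2u}(d\phi+A')^2 .
\]
We have $|u-u_0|\leq d$ and $|e^{-u_0}A'|_{g_0}=\varrho|A'|$. So where $\cE\leq1$, the adapted orthonormal coframes of $\Theta^*g$ and $g_0$ differ by at most $C\cE$, and
\begin{equation}\label{gE}
|\Theta^*g-g_0|_{g_0}\leq C\cE .
\end{equation}
The function $\cE$ is continuous on $\overline\Pi\setminus[-\sigma,\sigma]$ and tends to zero at infinity.

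\begin{prop}\label{pointwise}
There is an absolute constant $c_0>0$ such that $\cE(x)\leq C\cW(x)$ whenever $x\in\Pi$ and $\cW(x)\leq c_0$.
\end{prop}

\begin{proof}
By Lemma \ref{dw}, only $\varrho|A'|$ remains to be estimated. For $t=2^j$, let $R_t$ be the part of the cone $x+\R_+\mathcal C$ on which $t/2\leq|y-x|\leq t$. For $y\in R_t$ we have $\rho(y)\geq\rho(x)$ and $\rho(y)\geq(\rho(x)+t)/3$. Since $|x-y|\leq\sqrt2\rho(y)$, Lemma \ref{KN}(a) also gives $\varrho(x)\leq C\varrho(y)$.

We claim that
\begin{equation}\label{expint}
\fint_{R_t}e^{2w+4d}\leq C .
\end{equation}
The mean of $d$ over $R_t$ is at most $C\cW(x)$ by \eqref{dav}, and $\int_{R_t}|\nabla d|^2\leq C\beta(x,2t)$. The domains $R_t$ are all similar to one Lipschitz domain. Hence Trudinger's inequality gives $\fint_{R_t}e^{8d}\leq C$.

For $w$ we argue as Brezis and Merle do \cite{BM}; see also \cite{Bryden}. Let $y\in R_t$. If $2^i\geq t/6$, then $D_{2^i}(y)\subset D_{2^{i+3}}(x)$, so $\beta(y,2^i)\leq8\beta(x,2^{i+3})$. This covers all scales $2^i\geq\rho(y)/2$. Summing the smaller scales directly in \eqref{west}, we obtain
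\[
4w(y)\leq C+\int\log\frac{8t}{|y-y'|}\,d\tilde\nu(y'),\qquad \tilde\nu=\frac{C\,\nu|_{D_{2t}(x)}}{\rho(x)+t}.
\]
The total mass of $\tilde\nu$ is at most $Cc_0^2$, which is at most $1$ if $c_0$ is small. Jensen's inequality then gives
\[
\fint_{R_t}e^{4w}\leq C\sup_{y'}\fint_{R_t}\frac{8t}{|y-y'|}\,dy\leq C .
\]
The Cauchy--Schwarz inequality now yields \eqref{expint}.

By \eqref{S} and \eqref{nu}, $\nu\geq\frac14\rho\,\varrho^2e^{-2w-4d}|dA|^2$. Therefore
\[
\int_{R_t}\varrho|dA|\leq\Big(\int_{R_t}\varrho^2e^{-2w-4d}|dA|^2\Big)^{1/2}\Big(\int_{R_t}e^{2w+4d}\Big)^{1/2}\leq Ct\,\beta(x,2t)^{1/2}.
\]
Inserting this in \eqref{Aprime} and summing over $t=2^j$ gives $\varrho(x)|A'(x)|\leq C\cW(x)$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{measure} gives $m\geq m_0$ and $\nu(\overline\Pi)\leq4\varepsilon$. For $\lambda>0$, call $x\in\Pi$ \emph{bad} if
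\[
\nu(D_t(x))>\lambda t(\rho(x)+t)\qquad\text{for some }t>0 .
\]
If $x$ is not bad, then $\beta(x,t)\leq\min(\lambda t,4\varepsilon/t)$ for all $t$, so $\cW(x)\leq C(\lambda\varepsilon)^{1/4}$.

Fix an absolute constant $c_1\leq\frac12$ such that $\cE\leq c_1\tau$ implies (b), by \eqref{gE}. Take $\lambda=c\tau^4/\varepsilon$, with $c$ so small that Proposition \ref{pointwise} gives $\cE\leq c_1\tau$ at every point which is not bad.

The radius in the definition of a bad point satisfies $t^2<4\varepsilon/\lambda$. By Vitali's lemma, the bad points are covered by the fivefold enlargements $D_{t_i}(x_i)$ of a disjoint family of such discs. These satisfy
\[
\sum_it_i(\rho(x_i)+t_i)\leq\frac{100\varepsilon}\lambda\leq \frac{C\varepsilon^2}{\tau^4},\qquad t_i\leq\frac{C\varepsilon}{\tau^2}.
\]
We add discs centered on the axis which cover it and have $\sum t_i^2\leq\varepsilon^2/\tau^4$. Let $Z$ be the resulting set. Its volume is at most $C\sum t_i^2(\rho(x_i)+t_i)\leq C\varepsilon^3/\tau^6$. This proves (a) and (b). Since $\tau$ is arbitrary, it also proves
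\begin{equation}\label{weak}
\operatorname{vol}\{\cE>t\}\leq C\varepsilon^3t^{-6}\qquad\text{for }0<t\leq c_1 .
\end{equation}

For (c), recall that in the adapted frames the tensors $k,E,B$ consist of the components of $e^{-\Gamma-u}\Xi$ and of $\hat k,\hat E,\hat B$. The latter vanish for $M_0$, and for $M$ they are controlled by $S$, as is $\mu$. Outside $Z$ the two frames differ by at most $C\cE$. By \eqref{Xi}, the expression in parentheses in (c) is therefore at most
\[
Ce^{-2\Gamma_0-2u_0}\big(q+S+\cE^2|\Xi_0|^2\big)
\]
almost everywhere outside $Z$. Since $N_0\,dV=e^{2\Gamma_0+2u_0}\,d^3x$, the terms $q+S$ contribute at most $C\varepsilon$, by \eqref{nu}. For the last term, Lemma \ref{KN}(b) and \eqref{weak} give
\[
\int_{\{\cE\leq c_1\}}\cE^2|\Xi_0|^2\,d^3x\leq C\int_0^{c_1}t\min\Big(m_0,\frac\varepsilon{t^2}\Big)dt\leq C\varepsilon\log\Big(2+\frac{m_0}\varepsilon\Big).\qedhere
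\]
\end{proof}

To deduce the corollary, we must locate the horizon and control the length metric after the excision.

\begin{proof}[Proof of Corollary \ref{gh}]
Compare $M_j$, doubled if necessary, with the extreme reference slice in case (a), and with the reference slice of area $\cA_j$ in case (b). The deficits are bounded by positive numbers $\varepsilon_j\to0$. Normalize $m_0=1$ and use the coordinates $(\ell,\theta,\phi)$, where $\ell=s-\sigma$. In these coordinates the reference metrics converge to $g_0$ uniformly on $\{\ell\geq\delta\}$, for every $\delta>0$, and all estimates below are uniform in the reference parameters. We may therefore write $M_0$ for each reference slice. We drop the index $j$, and $o(1)$ refers to $j\to\infty$ with $\delta$ fixed.

Apply Theorem \ref{main} with $\tau=\varepsilon^{1/4}$. For small $\delta>0$, put
\[
X_\delta=\{\ell\geq\delta,\ \sin\theta\geq\delta^3\},
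\]
on which $\rho\geq\delta^4$. The set $\{\ell\geq\delta,\ \cE\geq2c_1\tau\}$ is compact, so finitely many discs of $Z$ cover it. Call their union $Z_\delta$. On $\{\ell\geq\delta\}\setminus Z_\delta$ we have $\Theta^*g=g_0+o(1)$.

By \eqref{hat0}, $e^{\Gamma_0}\leq C\delta^{-2}\rho$ on $\{\ell\geq\delta\}$. Theorem \ref{main}(a) then shows that the part of $\partial Z_\delta$ in this region has area $o(1)$. It also shows that, for every $\rho_0>0$, the discs meeting $\{\rho\geq\rho_0\}$ have total radius $o(1)$.

\smallskip
\emph{Step 1: for exterior data, $\Theta(X_\delta)\subset M$ when $j$ is large.} The set $\Theta(X_\delta)$ is connected and reaches the end of $M$, so it suffices to show that it misses $\partial M$. In this step, length means $\int e^\Gamma|d\zeta|$, and $L_0=\cA_0/2\pi$.

Let $\delta'<\delta/2$. Take the component of $\{\ell\leq\delta'\}\cup\overline{Z_{\delta'}}$ which contains $\{\ell\leq\delta'\}$. Its outer boundary contains a simple crossing curve $\gamma'$, made of arcs of $\{\ell=\delta'\}$ and of circles, and lying outside $Z_{\delta'}$. The length of $\gamma'$ is at most $L_0+C\delta'+o(1)$. For large $j$ no chain of discs joins $X_\delta$ to $\{\ell\leq\delta'\}$, so $X_\delta$ lies on the unbounded side of $\gamma'$.

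Suppose that the profile $\gamma$ of $\partial M$ passes through $F(x)$, with $x\in X_\delta$. Follow $\gamma$ from this point in both directions until it meets $F(\gamma')$ or the axis. The resulting arc is $F(\gamma_1)$ for an arc $\gamma_1$ outside $\gamma'$. Let $\gamma_2$ be the subarc of $\gamma'$ between the endpoints of $\gamma_1$, where an endpoint on a half-axis is replaced by the endpoint of $\gamma'$ on that half-axis.

By Lemma \ref{double}, $\gamma$ is a shortest crossing curve in the double. Hence $\gamma_1$ is no longer than $\gamma_2$. Replacing $\gamma_2$ by $\gamma_1$ in $\gamma'$ gives a crossing curve $\gamma''\subset\{\ell\geq\delta'\}$ through $x$, of length at most $L_0+C\delta'+o(1)$.

On the other hand, Lemma \ref{dw} gives $w\geq-o(1)$ uniformly on $X_{\delta'}$, including on the discs. By \eqref{hat0} and \eqref{P},
\[
\tfrac12L_0\sin\theta\,|d\theta|\leq e^{\Gamma_0}|d\zeta| ,
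\]
and on $X_{\delta/2}$ this holds with an additional factor $1-c_\delta<1$ on the right. Along $\gamma''$ the angle $\theta$ runs from $0$ to $\pi$. Moreover, the part of $\gamma''$ in $X_{\delta/2}$ has reference length bounded below in terms of $\delta$, since it joins $X_\delta$ to the complement of $X_{\delta/2}$. Hence the length of $\gamma''$ is at least
\[
(1-o(1))\big(L_0(1-\delta'^6)+c'_\delta\big),
\]
where $c'_\delta>0$ does not depend on $\delta'$. For small $\delta'$ and large $j$ this is a contradiction.

\smallskip
\emph{Step 2: the domain.} Consider the discs of $Z_\delta$ which meet the compact set $X_\delta\cap\{\ell\leq2/\delta\}$. Near this set the coordinates $(\rho,z)$ and $(\ell,\theta)$ are bi-Lipschitz equivalent. We may thus enclose these discs in round discs of the $(\ell,\theta)$-plane of total radius $o(1)$. By repeatedly replacing two intersecting discs with one whose radius is the sum of theirs, we make their closures disjoint. Let $Z'$ be the union of these discs and the remaining discs of $Z_\delta$.

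The projections of the new discs to the coordinate axes have measure $o(1)$. So we can choose $\ell_1\in[\delta,2\delta]$, $\ell_2\in[1/\delta,2/\delta]$, and a small $\theta_1$ with $\sin\theta_1\in[\delta^3,2\delta^3]$, such that the boundary of the rectangle
\[
\cR=\{\ell_1\leq\ell\leq\ell_2,\ \theta_1\leq\theta\leq\pi-\theta_1\}
\]
misses $Z'$. For the same reason, some ray $\{\theta=\text{const},\ \ell\geq\ell_2\}$ near the equator misses $Z'$. We use the same symbols for these sets and for their solids of revolution. Put
\[
\Omega'=\Theta\big((\cR\cup\{\ell\geq\ell_2\})\setminus Z'\big).
\]
Its boundary lies where $\Theta^*g=g_0+o(1)$. It consists of part of the sphere $\ell=\ell_1$, two cones, parts of two polar caps of the sphere $\ell=\ell_2$, and part of $\partial Z'$. By \eqref{hat0}, the cones and caps have area at most $C\delta$. Hence
\[
|\partial\Omega'|\leq\cA_0+C\delta+o(1).
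\]
For exterior data, the boundary of $\Omega'\cup M$ separates the ends of the double, so its area is at least $|\partial M|$. The inequality
\[
|\partial(\Omega'\cap M)|+|\partial(\Omega'\cup M)|\leq|\partial\Omega'|+|\partial M|
\]
then gives $|\partial(\Omega'\cap M)|\leq|\partial\Omega'|$.

In either case, let $\Omega$ be the component of $\Omega'\cap M$ which contains the end. By Step 1 and the choice of the ray, it contains $\Theta(\cR\setminus Z')$.

\smallskip
\emph{Step 3: convergence.} By compactness, there is $n=n(\delta)$ such that any two points of $\cR$ are joined in $\cR$ by a path of at most $n$ segments, straight in $(\ell,\theta,\phi)$, whose $g_0$-length exceeds their distance in $\cR$ by at most $\delta$. Suppose that the endpoints lie outside $Z'$. The projection of the path meets each disc in at most $n$ intervals. On each interval, replace the $(\ell,\theta)$-component by an arc of the boundary circle and keep the $\phi$-component. The total radius is $o(1)$, and $|\eta|_{g_0}$ varies by $o(1)$ on each disc, so the length increases by $o(1)$.

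Thus the length metric of $(\cR\setminus Z',\Theta^*g)$ differs from that of $(\cR,g_0)$ by at most $\delta+o(1)$. Moreover, $\cR\setminus Z'$ is $o(1)$-dense in $\cR$, the removed volume is $o(1)$, and the two volume forms have ratio $1+o(1)$.

Choose base points in $\cR\setminus Z'$ converging to a fixed equatorial point of $M_0$. A path in $\Omega$ which starts at the base point and leaves $\Theta(\cR)$ must reach $\ell=\ell_2$, so its length is at least $c/\delta$. Hence, on balls of radius $c/(3\delta)$, the length metric of $\Omega$ is that of $\cR\setminus Z'$.

Finally, as $\delta\to0$, the pointed spaces $(\cR,g_0)$ converge to the completion of $M_0$. Indeed, they exhaust the complement of the axis, whose length metric is that of $M_0$. Also, every point of $\cR$ in a bounded ball is joined inside $\cR$, by short coordinate arcs, to a fixed compact subset of that complement. Letting $\delta=\delta_j\to0$ sufficiently slowly completes the proof.
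\end{proof}

\end{document}
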